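\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\Gb}{\overline G}
\newcommand{\I}{\mathcal I}
\newcommand{\Lf}{\mathcal L}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\FJ}{\mathrm{FJ}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}

\title{First occurrence of generic representations in the quartic theta tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leslie defined a theta lifting between four-fold covers of symplectic groups, and conjectured that a generic cuspidal representation of rank $r$ first occurs in rank $r+1$. We show that this fails for every $r$, over every number field containing the fourth roots of unity. The first occurrence lies between $r-1$ and $r+2$. The upper bound is attained for all $r$, and the lower bound for all $r\ge2$. We also decide exactly when the lift to rank $r+1$ is generic. The obstruction is a local Weil index.
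\end{abstract}

\maketitle

\section{Introduction}

This paper gives the optimal bounds for the first occurrence of generic cuspidal representations in the theta tower of four-fold covers of symplectic groups. The result disproves a conjecture of Leslie \cite{Les} in every rank, and it supplies a condition under which the non-vanishing he predicted does hold. We first recall the lifting and the conjecture.

In the classical theta correspondence a cuspidal representation is lifted to each group in a Witt tower, and the first non-zero lift is cuspidal \cite{Ral}. General covering groups have no Weil representation, but some of their residual representations are small enough to serve as kernels. Such liftings were constructed by Bump--Friedberg--Ginzburg \cite{BFG}, Leslie \cite{Les} and Friedberg--Ginzburg \cite{FG}. No Schr\"odinger model is available for these kernels, and it is difficult to decide when a lift is non-zero.

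Let $F$ be a number field containing $\mu_4$, and let $\psi$ be a non-trivial character of $F\backslash\A$. Write $G_N=\Sp_{2N}$, and let $\Theta_N$ be the theta representation of the four-fold cover $\Gb_N(\A)$. Let $\pi$ be an irreducible genuine cuspidal representation of $\Gb_r(\A)$. Its lift $\Lf_k(\pi)$ to $\Gb_k(\A)$ is spanned by the functions
\[
g'\longmapsto\int_{G_r(F)\backslash G_r(\A)}\overline{\varphi(g)}\,\theta(g,g')\,dg,
\qquad \varphi\in\pi,\quad\theta\in\Theta_{r+k}.
\]
Leslie proved that some lift is non-zero and that the first non-zero lift is cuspidal \cite[Theorem 1.1]{Les}. Let $n(\pi)$ be its index. On the basis of Ginzburg's dimension equation, he conjectured that $n(\pi)=r+1$ when $\pi$ is generic \cite[\S1]{Les}.

Up to conjugacy, the generic characters $\psi_a$ of a maximal unipotent subgroup are indexed by $a\in F^\times/F^{\times2}$. Let $\gamma_v(\psi_a)\in\{\pm1\}$ be the Weil index of $y\mapsto\psi_v(ay^2)$. We call $a$ \emph{admissible} if $\gamma_v(\psi_a)=1$ at every place $v$.

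\begin{theorem}[Theorems \ref{thm:whit} and \ref{thm:range}]\label{thm:main}
Let $r\ge1$, and let $\pi$ range over the irreducible genuine cuspidal representations of $\Gb_r(\A)$.
\begin{enumerate}
\item The lift $\Lf_{r+1}(\pi)$ is $\psi_a$-generic if and only if $\pi$ is $\psi_a$-generic and $a$ is admissible.
\item If $\pi$ is generic, then $r-1\le n(\pi)\le r+2$.
\item There are generic $\pi$ with $n(\pi)=r+2$, and generic $\pi$ with $n(\pi)=r+1$. If $r\ge2$, there are generic $\pi$ with $n(\pi)=r-1$.
\end{enumerate}
\end{theorem}

We do not give a formula for $n(\pi)$ in terms of $\pi$, and we do not construct generic examples with $n(\pi)=r$.

The closest earlier result is Leslie's. He expressed the Whittaker coefficient of $\Lf_{r+1}(\pi)$ through that of $\pi$ and an integral of a theta function. Part (1) decides when such a coefficient is non-zero. Related questions for the other liftings are studied in \cite{BFG,Lei,FG2}. Part (1) depends on knowing which Whittaker coefficients of $\Theta_1$ vanish. Vanishing results for these go back to Suzuki \cite{Suz}, and tame local Whittaker spaces are treated by Gao \cite{Gao}. The non-vanishing is a qualitative form of the conjecture in \cite{EP}, and we include a proof of what we need.

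There are three steps in the proof.
\begin{enumerate}
\item The wave front set of $\Theta_N$ is $(2^N)$. This lets us pass from $\Theta_N$ to $\Theta_{N-2}$ one row at a time, and reduces part (1) and the upper bound to statements about $\Theta_1$ and $\Theta_2$.
\item A character of Weil index $-1$ produces a supercuspidal representation of $\Gb_1(F_v)$ which does not occur in $\Theta_{3,v}$. Its occurrence would give a $\mu$-function too many poles. This use of reducibility points comes from the classical theory, see \cite{Min}.
\item We carry the obstruction to a Bernstein component in rank $r$, and globalize by Poincar\'e series.
\end{enumerate}

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:theta} proves what we need about theta representations. The three steps are completed in Sections \ref{sec:whit}, \ref{sec:local} and \ref{sec:first}.

One comment on the choice of kernel is in order. Theta representations of $\Gb_N(\A)$ are indexed by quadratic Hecke characters, and they are the conjugates of ours under $\mathrm{GSp}_{2N}(F)$. Conjugating by an element of similitude $d$ replaces the admissibility of $a$ by that of $ad$, and leaves parts (2) and (3) unchanged. Thus each generic $\pi$ has a non-zero lift to rank $r+1$ for some kernel, but no kernel works for all generic $\pi$.

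\section{Preliminaries}\label{sec:prelim}

We write $[H]=H(F)\backslash H(\A)$. For a character $\chi$ of a unipotent group $U$, the coinvariants of a smooth representation $V$ are $V_{U,\chi}$. The corresponding coefficient of an automorphic function is $\theta_{U,\chi}(g)=\int_{[U]}\theta(ug)\chi(u)^{-1}du$. A trivial $\chi$ is omitted. Jacquet modules and compact induction $\ind$ are unnormalized, while parabolic induction is normalized. We often use that $-1=i^2$ is a square in $F$.

\subsection{Symplectic and Jacobi groups}

Let $W_N$ have the symplectic basis $e_1,\dots,e_N,e_N^*,\dots,e_1^*$, and let $G_N=\Sp(W_N)$. For $0\ne x\in W_N$, let $H(x)$ be the unipotent radical of the stabilizer of $x$. The reductive quotient of this stabilizer is $\Sp(x^\perp/x)$. The centre $Z(x)$ of $H(x)$ consists of the maps $y\mapsto y+b\langle x,y\rangle x$, and $H(x)/Z(x)\cong x^\perp/x$.

We denote the stabilizer of $e_1$ by $J_{N-1}=G_{N-1}\ltimes H_{N-1}$, and put $Z=Z(e_1)=\{z(b)\}$. A vector $x\in W_{N-1}$ defines the character $\chi_x=\psi(\langle x,\cdot\rangle)$ of $H_{N-1}/Z$. The decomposition $W_{p+q}=W_p\oplus W_q$ gives a homomorphism
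\[
\iota:J_p\times J_q\longrightarrow J_{p+q}\subset G_{p+q+1}
\]
which identifies the two copies of $Z$. In this setting $e$ and $f$ always denote the first basis vectors of $W_p$ and $W_q$.

\begin{lemma}\label{lem:iota}
Let $p,q\ge1$ and $x=e+f$. For a suitable identification $x^\perp/x\cong W_{p+q-1}$, the group $J_{p-1}\times J_{q-1}\subset G_p\times G_q$ acts on $x^\perp/x$ through $\iota$.
\end{lemma}

\begin{proof}
The space $x^\perp/x$ is the sum of $W_{p-1}$, $W_{q-1}$ and the plane with symplectic basis $e,\ e^*-f^*$. The groups $J_{p-1}$ and $G_{q-1}$ act in the standard way. Since $f\equiv-e$, the element of $H_{q-1}$ sending $f^*$ to $f^*+y+bf$ adds $-y+be$ to $e^*-f^*$. So it suffices to change the sign on $W_{q-1}$.
\end{proof}

For $l\ge1$ and $p\ge0$ we define a unipotent group $R_{p,l}\subset J_{p+l-1}$ with a character $\psi_a$. Put $R_{0,l}=Z$ and $\psi_a(z(b))=\psi(ab)$. For $p\ge1$ and $q=p+l-1$, put $R_{p,l}=R_{p-1,l}\ltimes H_q$, and extend $\psi_a$ by $\chi_f$ on $H_q$. The group $R_{N-1,1}$ is maximal unipotent in $G_N$, and $\psi_a$ is the generic character of the introduction.

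\subsection{Covering groups}

Let $\Gb_N$ be Matsumoto's extension of $G_N$ by $\mu_4$. The Steinberg elements $h_j(t)$ attached to the $N$ positive long roots satisfy $h_j(t)h_j(t')=(t,t')_4h_j(tt')$. The cover splits canonically over $G_N(F)$ and over unipotent subgroups, and conjugation by similitudes lifts to it. The preimages of $G_p$ and $G_q$ in $\Gb_{p+q}$ are $\Gb_p$ and $\Gb_q$, and they commute.

Fix an embedding $\varepsilon:\mu_4\to\mathbb C^\times$. Genuine means $\varepsilon$-genuine. A prime on a representation indicates its analogue for $\varepsilon^{-1}$.

The group $\overline{\GL}_1(F_v)$ generated by $\mu_4$ and the $h(t)=h_1(t)$ has commutator $(t,t')_2$. So it has a unique irreducible genuine representation $\I_v$ on which all $h(t^2)$ act trivially.

Let $\omega_a$ be the Weil representation of $\overline J_N$ on which $Z$ acts by $\psi_a$. On $\Gb_1$ it is realized on Schwartz functions, with
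\[
\omega_a(z(b))\phi(y)=\psi(aby^2)\phi(y),\qquad
\omega_a(h(t))\phi(y)=\xi(h(t))|t|^{1/2}\phi(ty).
\]
Here $\xi$ is a character which is trivial on the $h(t^2)$ and equals $\varepsilon^2$ on $\mu_4$. Hence $\I_v\otimes\xi^{\pm1}\cong\I_v'$. We have $\gamma_v(\psi_a)^2=\gamma_v(\psi_a)\gamma_v(\psi_{-a})=1$. The index is $1$ at complex places, and it takes both values at each odd finite place.

\subsection{The $\mu$-function}

Let $v$ be finite. We use the Bernstein decomposition for $\Gb_N(F_v)$. In particular, supercuspidal representations are projective and injective, and are not subquotients of properly induced representations.

Let $\sigma$ be an irreducible genuine supercuspidal representation of $\Gb_1(F_v)$. Let $I(s,\sigma)$ be the representation of $\Gb_2(F_v)$ induced from $\I_v|\cdot|^s\boxtimes\sigma$. The composite of the standard intertwining operators $I(s,\sigma)\to I(-s,\sigma)\to I(s,\sigma)$ is a scalar $\mu(s)^{-1}$. Silberger's formula \cite{Sil} was proved for covering groups by Flikkema--Solleveld \cite{FS}. It says that $\mu$ is a constant multiple of
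\[
\frac{(1-X)(1-X^{-1})}{(1-AX)(1-AX^{-1})}\cdot\frac{(1+X)(1+X^{-1})}{(1+BX)(1+BX^{-1})},
\]
where $A,B\ge1$ and $X=\zeta C^{s}$ with $|\zeta|=1$ and $C>1$. So all real poles of $\mu$ have the same absolute value.

Call a real number $s\ne0$ an \emph{exponent} of $\sigma$ if some smooth representation $V$ of $\Gb_2(F_v)$ has $V_{H_1}\cong\I_v|\cdot|^{s+2}\boxtimes Y$ with $\sigma\subset Y$.

\begin{lemma}\label{lem:mu}
All exponents of $\sigma$ have the same absolute value.
\end{lemma}

\begin{proof}
Frobenius reciprocity gives a non-zero map $V\to I(s,\sigma)$, and shows that there is no non-zero map $V\to I(-s,\sigma)$. Both intertwining operators are regular at real $s\ne0$, and the first kills the image of $V$. Hence $s$ is a pole of $\mu$.
\end{proof}

\section{Theta representations}\label{sec:theta}

\subsection{Basic properties}

Put $s_j=(2(N-j)+1)/4$. The representation $\Theta_{N,v}$ is the Langlands quotient of the principal series induced from $\boxtimes_{j=1}^N\I_v|\cdot|^{s_j}$. It is also the unique irreducible subrepresentation of the principal series with exponents $-s_j$. The residues of the Borel Eisenstein series at $(s_j)$ form an irreducible representation $\otimes_v\Theta_{N,v}$, and $\Theta_N$ is its space of smooth vectors. We set $\Theta_0=\varepsilon$. We use three known facts.

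\begin{itemize}
\item[(T1)] The constant term along the standard parabolic with Levi factor $\GL_j\times G_{N-j}$ is non-zero on $\Theta_N$. Its restriction to $\Gb_{N-j}(\A)$ lies in $\Theta_{N-j}$.
\item[(T2)] At an odd finite place, the corresponding Jacquet module is a multiple of $\Theta_{N-j,v}$ as a representation of $\Gb_{N-j}(F_v)$. For $j=1$ it is $\I_v|\cdot|^{(2N+1)/4}\boxtimes\Theta_{N-1,v}$.
\item[(T3)] For all but finitely many $v$, the stable wave front set of $\Theta_{N,v}$ is the orbit $(2^N)$.
\end{itemize}

The first two are the periodicity of theta representations, see \cite{KP,Les}. The third is the case of type $C$ and degree $4$ of the theorem of Karasiewicz--Okada--Wang \cite[Theorem 1.1 and \S4.4]{KOW}. For this cover the orbit was first found by Leslie.

With $r\ge1$ fixed, we call an odd finite place \emph{good} if (T3) holds there for all $N\le2r+2$, for both $\varepsilon$ and $\varepsilon^{-1}$. Statements at good places refer to this range of $N$.

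For $x\in W_{N-1}$ we abbreviate $V_{H_{N-1},\chi_x}$ to $V_x$ and $\theta_{H_{N-1},\chi_x}$ to $\theta_x$. Versions of the next lemma and of Lemma \ref{lem:seq} appear in \cite{Les}.

\begin{lemma}\label{lem:small}
Let $N\ge2$ and $0\ne x\in W_{N-1}$, so that $H(x)\subset G_{N-1}$.
\begin{enumerate}
\item Let $v$ be good and $V=\Theta_{N,v}$. Then $H(x)$ acts trivially on $V_x$. As a representation of $\overline{\Sp}(x^\perp/x)$, the space $V_x$ is a non-zero multiple of $\Theta_{N-2,v}$.
\item For $\theta\in\Theta_N$, the function $\theta_x$ is left invariant under the adelic points of $H(x)$. Restricting it to the stabilizer of $x$ defines a map $D:\Theta_N\to\Theta_{N-2}$ with dense image.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $x=e_2$. A nilpotent element with a non-zero degenerate Whittaker space lies in the closure of the wave front set. This is the theorem of M\oe glin--Waldspurger \cite{MW}, extended to covers by Patel \cite{Pat}. By (T3), such an element has square zero.

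The coinvariants of $V_x$ for a non-trivial character of $Z(x)$ are those attached to the cocharacter $\mathrm{diag}(t^3,t,1,\dots,1,t^{-1},t^{-3})$ and an element of type $(4,1^{2N-4})$. They vanish, so $Z(x)$ acts trivially. If $N\ge3$, a non-trivial character of $H(x)/Z(x)$ corresponds in the same way to $\mathrm{diag}(t^4,t^2,1,\dots,1,t^{-2},t^{-4})$ and an element of type $(3^2,1^{2N-6})$. Hence $H(x)$ acts trivially. The global invariance follows by Fourier expansion, since a non-zero global coefficient gives a non-zero local functional.

Thus $V_x$ and $\theta_x$ factor through the Jacquet module and the constant term for $\GL_2\times G_{N-2}$, and (T1) and (T2) apply. It remains to prove non-vanishing.

If $D=0$, this constant term is left invariant under the adelic upper unipotent subgroup of $\SL_2\subset\GL_2$. By conjugation it is also invariant under the lower one. These subgroups generate a group containing all $(t,t')_{4,v}^2$, hence $-1\in\mu_4$. The constant term is genuine, so it vanishes, contrary to (T1). Therefore the image of $D$ is a non-zero invariant subspace, and is dense. It also follows that $V_x\ne0$.
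\end{proof}

\begin{corollary}\label{cor:rank2}
For every $a\in F^\times$, the coefficient $\theta_{Z,\psi_a}$ is non-zero on $\Theta_2$.
\end{corollary}

\begin{proof}
The characters of the Siegel unipotent radical are indexed by symmetric matrices $T$. Lemma \ref{lem:small}(2) with $x=e_2^*$ shows that some $T$ with $T_{11}=0$ and $T_{12}\ne0$ has a non-zero coefficient. This form is a hyperbolic plane, so it is $\GL_2(F)$-equivalent to one with $T_{11}=a$.
\end{proof}

\begin{lemma}\label{lem:seq}
Let $v$ be good, $V=\Theta_{p+q+1,v}$ and $x\in W_q$. There is an exact sequence
\begin{equation}\label{eq:seq}
0\longrightarrow\ind_{\overline J_{p-1}}^{\Gb_p}V_{e+x}\longrightarrow V_{H_q,\chi_x}\longrightarrow V_x\longrightarrow0
\end{equation}
of modules for $\Gb_p$ and for the stabilizer of $x$ in $\Gb_q$. The first term is zero if $p=0$. If $x=0$, the first term has no supercuspidal subquotient for $\Gb_p$.
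\end{lemma}

\begin{proof}
The middle term is a smooth module for $H_p/Z$. By \cite{BZ} it is the space of compactly supported sections of a sheaf on $W_p$, with stalk $V_{w+x}$ at $w$. The group $G_p$ is transitive on $W_p\setminus\{0\}$, which gives the sequence. If $x=0$, then $H_{p-1}\subset H(e)$ acts trivially on $V_e$, so the first term is parabolically induced.
\end{proof}

\subsection{Whittaker coefficients in rank one}

Let $I_v(s)$ be the principal series of $\Gb_1(F_v)$ induced from $\I_v|\cdot|^s$. Let $w$ be Steinberg's Weyl element, and let $M\Phi(g)=\int\Phi(wz(b)g)\,db$ be the intertwining operator at $s=1/4$.

\begin{proposition}\label{prop:locgen}
For $a\in F_v^\times$, the representation $\Theta_{1,v}$ is $\psi_a$-generic if and only if $\gamma_v(\psi_a)=1$.
\end{proposition}

\begin{proof}
At a complex place $\Theta_{1,v}=I_v(-1/4)$, and the claim is clear. Let $v$ be finite. We replace $\psi$ by $\psi_a$ and drop $v$ from the notation.

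Represent $\Phi\in I(s)$ by the $\I$-valued function $b\mapsto\Phi(wz(b))$. Its stable integral against $\psi(-b)$ identifies $I(s)_{Z,\psi}$ with $\I$. We have
\[
wz(b)w=z(-1/b)\,h(1/b)\,w\,z(-1/b)\,w^2,
\]
and $w^2=h(-1)^{-1}$ acts trivially. Hence $M$ is convolution with $|t|^{-3/4}h(t)$. Since $\Theta_1$ is the image of $M$, the space $(\Theta_1)_{Z,\psi}$ is isomorphic to the image of
\[
\Gamma=\int|t|^{-3/4}\psi(-t)h(t)\,dt\in\mathrm{End}(\I).
\]

Write $t=cy^2$, where $c$ runs over representatives of the square classes. On $\I$ we have $h(cy^2)=(c,y)_2h(c)$. Up to positive factors, the coefficient of $h(c)$ in $\Gamma$ is therefore the stable integral
\[
\zeta_c=\int|y|^{-1/2}(c,y)_2\,\psi(-cy^2)\,dy .
\]
The operators $h(c)$ are linearly independent, being eigenvectors for conjugation with distinct characters. So $\Gamma=0$ exactly when every $\zeta_c$ vanishes.

Let $\eta=(c,\cdot)_2$, and let $\phi(y)$ be the average of $\eta(u)\psi(-cu^2y^2)$ over the units $u$. This is a Schwartz function, and $\zeta_c$ is its Tate integral at $\eta|\cdot|^{1/2}$. Its self-dual Fourier transform for the pairing $\psi(2cxy)$ is $\gamma(\psi_c)\phi(ix)$. Tate's functional equation gives
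\[
\gamma(\psi_c)\,\eta(i)\,\zeta_c=\eta(2c)\,\epsilon(\tfrac12,\eta,\psi)\,\zeta_c .
\]
Now $\eta(c)=\eta(-1)=1$, and $\eta(2i)=1$ because $2i=(1+i)^2$. The root number is the Weil index $\gamma(\psi)\gamma(\psi_{-c})$ of the norm form $x^2-cy^2$, see \cite[\S1]{JL}. Thus $\zeta_c=\gamma(\psi)\zeta_c$. This proves that $\Gamma=0$ when $\gamma(\psi)=-1$.

Suppose that $\gamma(\psi)=1$. For a fractional ideal $L$ put $g(L)=\int_L\psi(-y^2)dy$, and let $L^*$ be its dual for $\psi(2xy)$. If $L\subset L^*$, the integrand is a character of $L$, so $g(L)\ge0$. Otherwise $L^*\subset L$, and Parseval's formula shows that $g(L)$ is a positive multiple of $\gamma(\psi)\overline{g(L^*)}\ge0$. Also $g(L)>0$ for small $L$. The function $|y|^{-1/2}$ is a convergent sum of positive multiples of the characteristic functions of all fractional ideals. Hence $\zeta_1>0$.
\end{proof}

The global statement follows from a form of the Maass--Selberg relation.

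\begin{proposition}\label{prop:globgen}
The automorphic representation $\Theta_1$ is $\psi_a$-generic if and only if $a$ is admissible. In particular, admissible classes exist.
\end{proposition}

\begin{proof}
Necessity follows from Proposition \ref{prop:locgen}. It gives the last sentence, since a non-zero genuine automorphic form on $\Gb_1(\A)$ cannot equal its constant term.

Let $a$ be admissible, and let $B=TZ$ be the Borel subgroup of $G_1$. We realize $I(s)=\otimes_vI_v(s)$ as the space of genuine functions on $T(F)Z(\A)\backslash\Gb_1(\A)$ with $\Phi(h(t^2)g)=|t^2|^{s+1}\Phi(g)$. The constant term embeds $\Theta_1$ in $I(-1/4)$. For $\phi\in\omega_{-a}$, put $\Phi_\phi(g)=\omega_{-a}(g)\phi(0)$. Then $\theta_Z\Phi_\phi$ lies in $I'(1/4)$, which is dual to $I(-1/4)$. We consider
\[
\mathcal T(\theta,\phi,\theta^*)=\langle\theta_Z\Phi_\phi,\theta_Z^*\rangle,\qquad\theta,\theta^*\in\Theta_1 .
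\]

First we show that $\mathcal T\ne0$. It is a product of local forms, which are non-zero on spherical vectors at almost all places. The annihilator of $\Theta_{1,v}$ in $I'_v(1/4)$ is the kernel of $M$. For $\Phi\in\Theta_{1,v}$ and $\phi\in C_c^\infty(F_v^\times)$, the value $M(\Phi\Phi_\phi)(1)$ is a non-zero multiple of
\[
\int\phi(y)\int\Phi(wz(b))\,\psi(-ay^2b)\,db\,dy .
\]
By Proposition \ref{prop:locgen} we can choose $\Phi$ so that the inner integral is non-zero at $y=1$. At a complex place we take $\Phi(wz(\cdot))$ compactly supported. Taking $\phi$ concentrated near $1$ shows that each local form is non-zero.

Now assume that $\Theta_1$ is not $\psi_a$-generic. We show that $\mathcal T=0$. Put
\[
\Psi(g)=\theta(g)\sum_{y\in F}\omega_{-a}(g)\phi(y).
\]
The $\psi_{ay^2}$-coefficients of $\theta$ vanish for $y\ne0$, so the constant term of $\Psi$ is $\Phi=\theta_Z\Phi_\phi$.

Let $\mathsf h(g)=\log|t|$ be the Iwasawa height. Let $\beta$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $E$ be the sum of the left translates of $\Phi\cdot\beta(\mathsf h)$ over $B(F)\backslash G_1(F)$. High in the cusp $E=\Phi$, so $\Psi-E$ and its derivatives decrease rapidly.

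Let $\Delta$ be the Casimir operator at one complex place, scaled and shifted to act on $I(s)$ and $I'(s)$ by $s^2-1/16$. It kills $\theta^*$ and $\Phi$. Integration by parts gives $\int_{[G_1]}\Delta(\Psi-E)\,\theta^*=0$. The function $\Delta\Psi$ has uniform moderate growth and zero constant term. It is therefore orthogonal to Eisenstein series and their residues, and so $\int_{[G_1]}\Delta E\cdot\theta^*=0$.

On the other hand $\Delta(\Phi\,\beta(\mathsf h))=\Phi\cdot(\beta''+\frac12\beta')(\mathsf h)$. Unfolding gives
\[
0=\int_{[G_1]}\Delta E\cdot\theta^*=\langle\Phi,\theta_Z^*\rangle\int_{\mathbb R}(\beta''+\tfrac12\beta')=\tfrac12\,\mathcal T(\theta,\phi,\theta^*).
\]
This contradicts $\mathcal T\ne0$.
\end{proof}

\section{Fourier coefficients of the lift}\label{sec:whit}

Let $\pi$ be an irreducible genuine cuspidal representation of $\Gb_r(\A)$.

\begin{proposition}\label{prop:unfold}
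Let $l\in\{1,2\}$. The $(R_{r,l},\psi_a)$-coefficient is non-zero on $\Lf_{r+l}(\pi)$ if and only if $\pi$ is $\psi_a$-generic and the $(Z,\psi_a)$-coefficient is non-zero on $\Theta_l$.
\end{proposition}

\begin{proof}
For $\varphi\in\pi$, put $\varphi_r=\varphi_{r-1}=\varphi$, and $\varphi_{p-1}=(\varphi_p)_{H_p,\chi_e}$ for $1\le p<r$. Put $S_r=G_r$, and $S_p=J_p$ for $p<r$. Then $\varphi_p$ is left invariant under $S_p(F)$ and decreases rapidly on $[S_p]$. For $0\le p\le r$ and $\theta\in\Theta_{2p+l}$, define
\[
P_p(\varphi,\theta)=\int_{[S_p]}\overline{\varphi_p(g)}\int_{[R_{p,l}]}\theta(\iota(g,u))\,\psi_a(u)^{-1}du\,dg .
\]
The form $P_r$ is the coefficient in the statement. At the other end,
\[
P_0(\varphi,\theta)=\overline{\varphi_{R_{r-1,1},\psi_a}(1)}\;\theta_{Z,\psi_a}(1).
\]
So it suffices to show, for $p\ge1$, that $P_p=0$ if and only if $P_{p-1}=0$.

Let $q=p+l-1$. Fourier expansion along $H_p/Z$ gives
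\[
\theta_{H_q,\chi_f}=\sum_{w\in W_p(F)}\theta_{w+f}.
\]
The sum of the absolute values has moderate growth, so the manipulations below converge absolutely.

The term $w=0$ contributes nothing. Indeed, $\theta_f$ is left invariant under $H_{q-1}\subset H(f)$ by Lemma \ref{lem:small}, while $\psi_a$ is non-trivial on $R_{p-1,l}\cap H_{q-1}$.

The non-zero $w$ form a single $G_p(F)$-orbit, and the stabilizer of $e$ is $J_{p-1}(F)$. If $p<r$, integration over $[H_p]$ replaces $\varphi_p$ by its $\chi_w$-coefficient, which is $\varphi_{p-1}$ when $w=e$. If $p=r$, we already have $\varphi_p=\varphi_{p-1}$. Unfolding the sum and using Lemmas \ref{lem:iota} and \ref{lem:small} with $x=e+f$, we obtain
\begin{equation}\label{eq:unfold}
P_p(\varphi,\theta)=\int_{J_{p-1}(\A)\backslash G_p(\A)}P_{p-1}\big(g\varphi,D(g\theta)\big)\,dg .
\end{equation}
Hence $P_{p-1}=0$ implies $P_p=0$.

Conversely, suppose that $P_p=0$. Translate $\theta$ by an element of $H_p(\A)$ with image $y\in W_p(\A)$. This multiplies the integrand in \eqref{eq:unfold} by $\psi(\langle g^{-1}e,y\rangle)$. The map $g\mapsto g^{-1}e$ is a continuous injection of the domain of integration into $W_p(\A)$. The integrand pushes forward to a finite complex measure on $W_p(\A)$ whose Fourier transform is zero. So the integrand vanishes almost everywhere, and by continuity it vanishes at $g=1$. Since $D$ has dense image, $P_{p-1}=0$.
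\end{proof}

\begin{theorem}\label{thm:whit}
The lift $\Lf_{r+1}(\pi)$ is $\psi_a$-generic if and only if $\pi$ is $\psi_a$-generic and $a$ is admissible. If $\pi$ is generic, then $\Lf_{r+2}(\pi)\ne0$.
\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:unfold} with Proposition \ref{prop:globgen} for $l=1$, and with Corollary \ref{cor:rank2} for $l=2$.
\end{proof}

\section{Local obstructions}\label{sec:local}

In this section $v$ is a good place, and we drop it from the notation. An irreducible representation of $\Gb_r$ \emph{occurs} in $\Theta_N$ if it is a subquotient of the restriction of $\Theta_N$ to $\Gb_r$.

\subsection{Generic representations}

\begin{lemma}\label{lem:lower}
If a generic representation of $\Gb_r$ occurs in $\Theta_N$, then $N\ge2r-1$.
\end{lemma}

\begin{proof}
Suppose that $V=\Theta_{p+q+1}$ has non-zero coinvariants for $(R_{q,1},\psi_a)$, where $R_{q,1}\subset J_q$. We claim that $p\ge q$. The lemma is the case $q=r-1$, $p=N-r$.

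The claim is trivial for $q=0$. For $q\ge1$, take $(R_{q-1,1},\psi_a)$-coinvariants in \eqref{eq:seq} with $x=f$. Those of $V_f$ vanish, since $H_{q-1}$ acts trivially on it. So $p\ge1$, and $V_{e+f}$ has non-zero coinvariants. By Lemmas \ref{lem:iota} and \ref{lem:small}, the hypothesis then holds for $(p-1,q-1)$. The claim follows by induction.
\end{proof}

\subsection{Two supercuspidal representations}

For a smooth representation $V$ of $\Gb_{N+1}$, let $\FJ_a(V)=(V\otimes\omega_a^\vee)_{H_N}$ be its Fourier--Jacobi module \cite{Wei}. This is a representation of $\Gb_N$, and
\begin{equation}\label{eq:FJ}
V_{Z,\psi_a}\cong\FJ_a(V)\otimes\omega_a .
\end{equation}
If $V$ is $\varepsilon^{-1}$-genuine, then $\FJ_a(V)$ is $\varepsilon$-genuine.

\begin{lemma}\label{lem:FJ}
For $N=1,2$ we have $\FJ_a(\Theta'_{N+1})_{H_{N-1}}\cong\I|\cdot|^{(2N+1)/4}\boxtimes\FJ_a(\Theta'_N)$.
\end{lemma}

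\begin{proof}
Let $V=\Theta'_{N+1}$. Here $H_N=H(e_1)$, and $H_{N-1}\subset G_N$ is attached to $e_2$. Inside $G_{N+1}$, let $U\subset H(e_2)$ be the preimage of the hyperplane $e_1^\perp$ of $e_2^\perp/e_2$. It is generated by $H_{N-1}$ and $H(e_1)\cap H(e_2)$.

In the mixed model, $\omega_a$ is compactly induced from the preimage in $H_N$ of $e_2^\perp\subset W_N$. The inducing representation is the Weil representation of rank $N-1$. On it $U$ acts trivially and $\overline{\GL}_1$ acts by $\xi|\cdot|^{1/2}$. Taking coinvariants of this compact induction contributes the modulus $|\cdot|^{-1}$ of the remaining line. Therefore
\[
\FJ_a(V)_{H_{N-1}}\cong\xi^{-1}|\cdot|^{-1/2}\otimes\FJ_a(V_U).
\]

The non-trivial characters of $H(e_2)/U$ are the $\chi_x$ with $x\in F^\times e_1$. By Lemma \ref{lem:small}, the group $Z(x)=Z$ acts trivially on the corresponding coinvariants, so $\FJ_a$ kills them. We may thus replace $V_U$ by $V_{H(e_2)}$. By (T2) this is $\I'|\cdot|^{(2N+3)/4}\boxtimes\Theta'_N$.
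\end{proof}

\begin{proposition}\label{prop:odd}
There is an irreducible genuine supercuspidal representation $\sigma$ of $\Gb_1$ which does not occur in $\Theta_N$ for any $N\le3$.
\end{proposition}

\begin{proof}
Choose $a$ with $\gamma(\psi_a)=-1$. Every local square class has a global representative, so $\FJ_a(\Theta'_2)\ne0$ by Corollary \ref{cor:rank2}. Its Jacquet module is zero by Lemma \ref{lem:FJ} and Proposition \ref{prop:locgen}. It is therefore a direct sum of supercuspidal representations. Let $\sigma$ be one of them. Lemma \ref{lem:FJ} with $N=2$ shows that $-3/4$ is an exponent of $\sigma$.

Suppose that $\sigma$ occurs in $\Theta_{1+k}$ with $k\le2$, and take $k$ minimal. Then $k\ge1$, since $\Theta_1$ is not supercuspidal. Put $V=\Theta_{1+k}$ and $\Pi=\Hom_{\Gb_1}(\sigma,V)$. This is a non-zero smooth representation of $\Gb_k$. We claim that all its proper Jacquet modules vanish.

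Apply the exact functor $\Hom_{\Gb_1}(\sigma,-)$ to \eqref{eq:seq} with $p=1$, $q=k-1$ and $x=0$. The first term has no supercuspidal subquotient. The last is a multiple of $\Theta_k$, in which $\sigma$ does not occur. So $\Pi_{H_{k-1}}=0$, which proves the claim for $k=1$.

For $k=2$, take also $x\ne0$ in \eqref{eq:seq}, and pass to $Z(x)$-coinvariants. The last term is a multiple of $\Theta_1$. By Lemma \ref{lem:iota}, the groups $Z(e)$ and $Z(x)$ act on $V_{e+x}$ through the same subgroup. So the first term becomes parabolically induced for $\Gb_1$. Hence $(\Pi_x)_{Z(x)}=0$ for all $x\in W_1$. In particular, the Siegel Jacquet module of $\Pi$ has zero coinvariants for every character of the unipotent subgroup of $\GL_2$. It therefore vanishes, and the claim follows.

Choose an irreducible supercuspidal $\tau\subset\Pi$, and consider the representation $Y=\Hom_{\Gb_k}(\tau,\Theta_{k+2})$ of $\Gb_2$. The sequence \eqref{eq:seq} with $p=k$, $q=1$ and $x=0$, together with (T2), gives
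\[
Y_{H_1}\cong\I|\cdot|^{(2k+5)/4}\boxtimes\Hom_{\Gb_k}(\tau,\Theta_{k+1}).
\]
The second factor contains $\sigma$. Thus $(2k-3)/4=\pm1/4$ is also an exponent of $\sigma$. This contradicts Lemma \ref{lem:mu}.
\end{proof}

\begin{proposition}\label{prop:even}
If $\gamma(\psi_d)=1$, there is an irreducible genuine $\psi_d$-generic supercuspidal representation $\sigma_d$ of $\Gb_1$ which does not occur in $\Theta_N$ for any $N\le2$.
\end{proposition}

\begin{proof}
Let $\sigma'$ be given by Proposition \ref{prop:odd} for $\varepsilon^{-1}$. We first show that it is not $\psi_d$-generic. Take $(Z(f),\psi_d)$-coinvariants in \eqref{eq:seq} for $\Theta'_3$, with $p=q=1$ and $x=f$. By Lemmas \ref{lem:iota} and \ref{lem:small} and Proposition \ref{prop:locgen}, the first term becomes a non-zero multiple of $\ind_{\mu_4Z}^{\Gb_1}(\varepsilon^{-1}\psi_d)$. So every $\varepsilon^{-1}$-genuine $\psi_d$-generic supercuspidal representation occurs in $\Theta'_3$, whereas $\sigma'$ does not.

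For $c\in F$, the space $(\sigma'\otimes\omega_d)_{Z,\psi_c}$ consists of the compactly supported sections of a sheaf on $F$. Its stalk at $y$ is $\sigma'_{Z,\psi_{c-dy^2}}$. For $c=0$ all stalks vanish, so $\sigma'\otimes\omega_d$ is a direct sum of supercuspidal representations.

Now $\sigma'$ is $\psi_b$-generic for some $b\ne0$. After multiplying $b$ by a small square, $c=d+b$ lies in $dF^{\times2}$, and the stalk at $y=1$ is non-zero. Hence some irreducible summand $\sigma_d$ of $\sigma'\otimes\omega_d$ is $\psi_d$-generic. Since $\omega_d$ is self-dual on $\Gb_1$, the representation $\sigma'$ is a quotient of $\sigma_d\otimes\omega_d$.

Apply Lemma \ref{lem:FJ} twice and use Proposition \ref{prop:locgen}. This shows that the Borel Jacquet module of $\FJ_d(\Theta'_3)$ is a non-zero multiple of that of $\Theta_2$. So $\FJ_d(\Theta_3')$ maps non-trivially to the principal series whose unique irreducible subrepresentation is $\Theta_2$. Thus $\Theta_2$ is a subquotient of $\FJ_d(\Theta'_3)$.

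If $\sigma_d$ occurred in $\Theta_2$, then by \eqref{eq:FJ} the representation $\sigma_d\otimes\omega_d$ would be a subquotient of $\Theta'_3|_{\Gb_1}$. So would $\sigma'$, which is impossible. Finally $\sigma_d\not\cong\Theta_1$, since it is supercuspidal.
\end{proof}

\subsection{Bernstein components in higher rank}

Fix an irreducible genuine representation $\rho$ of $\overline{\GL}_1$ on which $h(u^2)$ acts non-trivially for some unit $u$. For an irreducible genuine supercuspidal representation $\tau$ of $\Gb_1$, let $\mathfrak s_r(\tau)$ be the Bernstein component of $\Gb_r$ attached to $\rho^{\boxtimes(r-1)}\boxtimes\tau$. If $\tau$ is $\psi_a$-generic, the open Bruhat cell shows that the induced representation is $\psi_a$-generic. So $\mathfrak s_r(\tau)$ then has an irreducible $\psi_a$-generic member.

\begin{lemma}\label{lem:block}
If an irreducible member of $\mathfrak s_r(\tau)$ occurs in $\Theta_N$, then $\tau$ occurs in $\Theta_{N-2r+2}$.
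\end{lemma}

\begin{proof}
We use induction on $r$, and may assume $r\ge2$. The Jacquet module along $H_{r-1}$ of the given member has a subquotient $\rho_1\boxtimes\pi_1$. Here $\pi_1$ is an irreducible member of $\mathfrak s_{r-1}(\tau)$, and $\rho_1$ is an unramified twist of $\rho$ or of its Weyl conjugate.

Use \eqref{eq:seq} with $p=N-r$, $q=r-1$ and $x=0$. The surjection there is also equivariant for $\overline{\GL}_1$. By (T2), $h(u^2)$ acts trivially on $V_0$ for all units $u$. So $\rho_1\boxtimes\pi_1$ is a subquotient of the first term. As a representation of $\Gb_{r-1}$, that term is a multiple of $V_e$, and hence of $\Theta_{N-2}$. Thus $\pi_1$ occurs in $\Theta_{N-2}$.
\end{proof}

\section{The first occurrence}\label{sec:first}

We return to the global setting. The following is the usual Poincar\'e series argument, as in \cite[Proposition 5.1]{Sha} and \cite{PSP}, applied to a Bernstein component.

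\begin{lemma}\label{lem:glob}
Let $a\in F^\times$ and let $v$ be finite. Let $\mathfrak s$ be a genuine Bernstein component of $\Gb_r(F_v)$ with a $\psi_a$-generic member. Then there is an irreducible $\psi_a$-generic cuspidal representation $\pi$ with $\pi_v\in\mathfrak s$.
\end{lemma}

\begin{proof}
Let $U=R_{r-1,1}$. Choose an odd place $v_1\ne v$ with large residue field. Compact induction of a cuspidal Deligne--Lusztig representation in general position gives a genuine generic supercuspidal representation of $\Gb_r(F_{v_1})$. After conjugation by a similitude it is $\psi_a$-generic. Let $\mathfrak s_1$ be its component.

Consider the genuine test functions on $\Gb_r(F_v)$ under right translation. Their $\mathfrak s$-component has a $\psi_a$-generic quotient, and is stable under left translation. So it contains a function $\alpha_v$ with $\int_{U(F_v)}\alpha_v(u)\psi_a(u)^{-1}du\ne0$. Choose $\alpha_{v_1}$ in the same way for $\mathfrak s_1$. Complete these to a factorizable genuine test function $\alpha$ for which the same integral is non-zero at every place.

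The function $P(g)=\sum_{\delta\in G_r(F)}\alpha(\delta g)$ is cuspidal because of $\alpha_{v_1}$, and
\[
P_{U,\psi_a}(1)=\sum_{\delta\in G_r(F)/U(F)}\int_{U(\A)}\alpha(\delta u)\psi_a(u)^{-1}du .
\]
Since $G_r/U$ is quasi-affine, only finitely many cosets meet the support. Shrink the support at a third finite place to a small neighbourhood of $\mu_4$, keeping the local integral non-zero. Then only $\delta=1$ remains, and $P_{U,\psi_a}(1)\ne0$.

The expansion of $P$ into irreducible cuspidal components converges uniformly on compact sets. So one component is $\psi_a$-generic. Its factor at $v$ lies in $\mathfrak s$.
\end{proof}

\begin{theorem}\label{thm:range}
Every irreducible genuine generic cuspidal representation $\pi$ of $\Gb_r(\A)$ satisfies $r-1\le n(\pi)\le r+2$. The values $r+1$ and $r+2$ are attained for all $r\ge1$, and $r-1$ is attained for all $r\ge2$.
\end{theorem}

\begin{proof}
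Fix a good place $v$. If $\Lf_k(\pi)\ne0$, the defining integral gives a non-zero map $\Theta_{r+k,v}\to\pi_v$. So $\pi_v$ occurs in $\Theta_{r+k,v}$. The lower bound now follows from Lemma \ref{lem:lower}, and the upper bound from Theorem \ref{thm:whit}.

\emph{The value $r+2$.} Let $\sigma$ be as in Proposition \ref{prop:odd}. It is $\psi_a$-generic for some $a$, which we may take in $F^\times$. Lemma \ref{lem:glob} gives a generic $\pi$ with $\pi_v\in\mathfrak s_r(\sigma)$. If $\Lf_k(\pi)\ne0$, then $\sigma$ occurs in $\Theta_{k-r+2,v}$ by Lemma \ref{lem:block}. Hence $k-r+2\ge4$, and $n(\pi)=r+2$.

\emph{The value $r+1$.} Let $d\in F^\times$ be admissible, and let $\sigma_d$ be as in Proposition \ref{prop:even}. Lemma \ref{lem:glob} gives a $\psi_d$-generic $\pi$ with $\pi_v\in\mathfrak s_r(\sigma_d)$. The same argument gives $n(\pi)\ge r+1$, and Theorem \ref{thm:whit} gives equality.

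\emph{The value $r-1$.} Let $r\ge2$. By the previous paragraph there is a $\psi_d$-generic cuspidal representation $\pi_0$ of $\Gb_{r-1}(\A)$ with $d$ admissible and $n(\pi_0)=r$. The lift $\Lf_r(\pi_0)$ is cuspidal by \cite[Theorem 1.1]{Les}. By Theorem \ref{thm:whit} it contains a function $\Phi$ with non-zero Whittaker coefficient.

Some irreducible cuspidal component $\varphi\in\pi$ of $\Phi$ also has a non-zero Whittaker coefficient. Thus $\pi$ is generic, and $\int_{[G_r]}\overline\varphi\,\Phi\ne0$. Inserting the definition of $\Phi$ and exchanging the two integrals shows that $\Lf_{r-1}(\pi)\ne0$. By the lower bound, $n(\pi)=r-1$.
\end{proof}

\end{document}
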